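\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,natbib,enumerate}
\def\pr{\operatorname{pr}}
\def\var{\operatorname{var}}
\def\Bin{\operatorname{Bin}}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{\bf Minimax estimation of global treatment effects when dyadic interactions propagate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Logs of pairwise interactions allow an A/B test to estimate the effect of a full launch, provided that each interaction depends only on the treatments of its two participants. This condition fails once content is re-shared. We study experiments in which an interaction can be triggered through up to $k$ earlier interactions, on an arbitrary unknown network that may change with treatment. We determine the minimax mean squared error for the global average treatment effect over all designs and estimators. For $k=1$, a balanced experiment retains the usual rate $1/m$, where $m$ is an effective sample size. For each $k\geq2$, the exact rate is $m^{-1/(2^k-1)}/\log m$. If the smaller arm is limited to a share $p$, the exponent is $p^k/(1-p^k)$, and consistent estimation is possible if and only if $p^k\log m\to\infty$. For propagation of unbounded depth with geometric tails, the rate is a power of $\log n$, which we identify. The optimal estimator is explicit. It rests on a combinatorial theorem: any family of overlapping routes of length at most $k$ survives randomization with the same probability as a random number of disjoint routes of length $k$.
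\end{abstract}

\section{Introduction}

Online platforms run randomized experiments to predict what would happen if a feature were given to every user. On social platforms this prediction is difficult, because treated and control users exchange content while the experiment is running. A video recommended to one user is shared with a second, who shares it with a third. The last exchange depends on the treatment of the first user, who takes no part in it. Features that encourage sharing are valued for these chains of activity, and randomization breaks the chains.

Without restrictions on interference, the effect of a full launch cannot be estimated \citep{basse2018}. Common restrictions confine interference to known groups or neighbourhoods \citep{hudgens2008,aronow2017}, or make the outcomes additive or of low polynomial degree in the treatments \citep{yu2022,cortez2023}. A minimax theory for neighbourhood interference on a known network has recently been developed by \citet{kandiros2026} and \citet{karwa2026}. Sharing cascades fall outside these settings. The network that would carry them after a launch is not observed, and the event that a user is reached along at least one of many routes can have arbitrarily high degree in the treatments.

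Platforms do record who interacted with whom. \citet{li2025} showed how to use such dyadic data under \emph{dyadic interference}, which requires the outcome of a pair to depend on the two treatments in that pair only. Their estimator needs no prior knowledge of the network, and its mean squared error is of order $d_2/n$, where $d_2$ is the mean squared counterfactual degree. \citet{yu2026} obtained sharper variance bounds, weaker conditions for asymptotic normality and covariate adjustment under the same assumption. \citet{li2025} name the exclusion of propagation along longer paths as the main limitation of their framework.

Propagation itself has been approached through designs that follow cascades from known seeds \citep{fatemi2024}, and through identification results for two-person partnerships \citep{cai2021}. Closest to our question, \citet{cheng2026} estimate the global effect of a sharing feature from an A/B test, in a model with subcritical cascades where treatment changes the sender's sharing strength. To our knowledge, the best accuracy attainable under propagation has not been determined when users and links are arbitrarily heterogeneous.

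Our answer connects this question to the estimation of the number of classes in a population from a sample \citep{goodman1949,good1956,orlitsky2016}. Suppose that counts are observed after binomial thinning with probability $\pi$. The fraction of non-zero counts can then be estimated with squared-error exponent $\min\{1,\pi/(1-\pi)\}$ and no better \citep{psw2017,de2020,pw2019}; see \citet{eriksson2026} for recent work on the logarithmic factors in the related species problem. These results concern items that are sampled independently. Routes in a network overlap, so the number that survive randomization is not binomial. Network structure can indeed make sampling problems much harder, as \citet{klusowski2020} showed for counting connected components.

In this paper we prove that, for propagation, overlap costs nothing in the worst case, and we derive the minimax rate for every depth and allocation. Section~\ref{sec:model} extends dyadic interference to propagation of order $k$. Section~\ref{sec:est} gives an exact reduction from overlapping routes to thinned counts (Theorem~\ref{thm:reduction}), constructs the estimator, and establishes matching upper and lower bounds (Theorem~\ref{thm:main}). It also treats unbounded depth. Section~\ref{sec:ci} gives confidence intervals of optimal order, and Section~\ref{sec:dis} discusses extensions and limitations. All proofs are in the Supplementary Material.

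\section{Dyadic interference with propagation}\label{sec:model}

There are $n$ units, with treatment vector $\bm Z\in\{0,1\}^n$. A \emph{population} consists of fixed functions
\[
S_i:\{0,1\}\to\{0,1\},\qquad W_{ij}:\{0,1\}^2\to[-1,1]\quad(i\neq j).
\]
Here $S_i(z_i)=1$ means that unit $i$ is a \emph{seed}: it obtains the content without help from another unit. The value $W_{ij}(z_i,z_j)$ is the interaction from $i$ to $j$ that occurs if $i$ has the content, and zero means no interaction. Under the assignment $\bm z$, a \emph{route} of length $r\geq0$ to unit $i$ is a sequence of distinct units $i_0,\dots,i_r=i$ such that
\[
S_{i_0}(z_{i_0})=1,\qquad W_{i_{s-1}i_s}(z_{i_{s-1}},z_{i_s})\neq0\quad(s=1,\dots,r).
\]

\begin{assumption}[Propagation of order $k$]\label{as:prop}
For some $k\in\{0,1,\dots,\infty\}$, the potential dyadic outcomes are
\[
Y_{ij}(\bm z)=W_{ij}(z_i,z_j)\,1\{\text{under $\bm z$ there is a route to $i$ of length at most $k$}\}.
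\]
The data are $\bm Z$, the seed indicators $S_i(Z_i)$ and the outcomes $Y_{ij}=Y_{ij}(\bm Z)$.
\end{assumption}

Order $k=0$ is the dyadic interference of \citet{li2025} with bounded outcomes. A finite order $k$ describes an experiment that lasts for $k+1$ rounds of sharing, and $k=\infty$ lets the cascade run to completion. The network may contain cycles and may differ completely between treatment and control. Time stamps are not needed. The independent cascade model \citep{kempe2003}, with transmission probabilities that vary freely across dyads and treatment pairs, satisfies Assumption~\ref{as:prop} after conditioning on its coin flips.

For $a\in\{0,1\}$, let $\bm a=(a,\dots,a)$. The estimand is the global average treatment effect
\[
\tau=\mu_1-\mu_0,\qquad \mu_a=\frac1n\sum_{i\neq j}Y_{ij}(\bm a).
\]

\begin{example}
Arrange the units in disjoint directed paths of $k+2$ units. The first unit of each path is a seed, and each unit passes the content on if and only if it is treated. A path contributes $k+1$ to $n\tau$. Under Bernoulli randomization with probability $p$, the Horvitz--Thompson estimator based on treated pairs credits it with $1+p+\dots+p^k$ in expectation.
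\end{example}

\begin{example}\label{ex:overlap}
Let $k=2$, and suppose that a unit has $100$ routes of length two under global treatment. If they are otherwise disjoint, the number whose two upstream units are treated is $\Bin(100,p^2)$. If they share their middle unit, that number is zero with probability at least $1-p$. The experimenter does not know how the unobserved routes overlap.
\end{example}

Two quantities describe the size of the counterfactual networks and the dependence within them.

\begin{definition}
For $l\leq k$, a dyad $(i,j)$ is \emph{$l$-active} in arm $a$ if $W_{ij}(a,a)\neq0$ and, under $\bm a$, there is a route to $i$ of length at most $l$. Its \emph{support} consists of $j$ and all units on such routes. Define
\begin{itemize}
\item $d_1(a;l)$ as the number of $l$-active dyads, divided by $n$;
\item $d_2(a;l)$ as the number of ordered pairs of $l$-active dyads, not necessarily distinct, whose supports intersect, divided by $n$.
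\end{itemize}
The class $\mathcal P_k(d_1,d_2)$ consists of all populations satisfying Assumption~\ref{as:prop} with $d_1(a;k)\leq d_1$ and $d_2(a;k)\leq d_2$ for $a=0,1$. Its \emph{effective sample size} is $m=nd_1^2/d_2$.
\end{definition}

For $l=0$, these quantities are within a factor of four of the average and mean squared counterfactual degrees of \citet{li2025}. Counting pairs with intersecting supports follows \citet{savje2021}. If $l\geq1$ and each unit is linked to at most $\Delta$ others in arm $a$, then $d_1(a;l)\leq\Delta$ and $d_2(a;l)\leq(\Delta+1)^{2l+2}$. Throughout the class, $|\tau|\leq2d_1$.

\section{Estimation of the global average treatment effect under propagation}\label{sec:est}

\subsection{Estimators}

We first replace the raw number of routes by a count that accounts for overlap. Fix an integer $k\geq1$. Let $\mathcal F$ be a finite ordered list of sets, each with at most $k$ elements; repeats are allowed. Write $Q_{\mathcal F}(s)$ for the probability that a random set, containing each element independently with probability $s$, contains no member of $\mathcal F$.

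\begin{definition}[Effective count]\label{def:count}
If the empty set belongs to $\mathcal F$, put $N_k(\mathcal F)=\infty$. Otherwise give each element $v$ an independent uniform mark $X_v\in(0,1)$, set a counter to zero, and repeat the following steps until the list is empty.
\begin{enumerate}[(a)]
\item Among the sets whose largest mark is smallest, select the first, $F$. Let $v\in F$ carry that mark, and put $x=X_v$.
\item Add $1+V$ to the counter, where $V$ is a fresh negative binomial variable with
\[
E(w^V)=\left(\frac{x^k}{1-w+wx^k}\right)^{1-|F|/k}.
\]
In particular, $V=0$ if $|F|=k$.
\item Delete $F$ and every later set that contains $v$. Remove the elements of $F$ from the remaining sets.
\end{enumerate}
The final value of the counter is $N_k(\mathcal F)$.
\end{definition}

Almost surely, step (c) leaves the largest mark of each remaining set in place. Thus no empty set is created, and a list of $J$ sets is processed with one sort and $O(kJ)$ further operations. The count is zero exactly when the list is empty. For a set $T$, let $\mathcal F[T]$ be the sublist of members contained in $T$. We use the conventions $w^\infty=0$ for $0\leq w<1$ and $\Bin(\infty,\pi)=\infty$.

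\begin{theorem}\label{thm:reduction}
For every list $\mathcal F$ of sets with at most $k$ elements,
\begin{enumerate}[(i)]
\item $Q_{\mathcal F}(s)=E\{(1-s^k)^{N_k(\mathcal F)}\}$ for all $0<s<1$;
\item if $T$ contains each element independently with probability $p>0$, then
\[
N_k(\mathcal F[T])\ \stackrel{d}{=}\ \Bin\{N_k(\mathcal F),\,p^k\}.
\]
\end{enumerate}
\end{theorem}

For $N$ disjoint sets of size $k$, $Q_{\mathcal F}(s)=(1-s^k)^N$. Part (i) says that every pattern of overlap gives a mixture of these functions, with mixing weights that do not depend on $s$. In particular, $u\mapsto Q_{\mathcal F}(u^{1/k})$ is completely monotone on $(0,1)$ for every hypergraph of rank $k$. Part (ii) resolves the difficulty in Example~\ref{ex:overlap}: whatever the unseen network is, the effective count of the observed routes is a binomial thinning of the effective count of all routes. The proof combines the standard coupling by uniform marks with a decomposition according to the first set present, a device familiar from \citet{karp1989}. We have not found the identity itself in earlier work.

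Now consider Bernoulli randomization in which the less likely arm has probability $p\leq1/2$. Retain all units in that arm, and retain each unit in the other arm with probability $p/(1-p)$. The set $T_a$ of retained units in arm $a$ contains each unit independently with probability $p$. This subsampling is a convenience, since each arm could also be analysed with its own probability.

Choose a finite working depth $l$ with $1\leq l\leq k$, and put $\pi=p^l$. For distinct $i,j\in T_a$, find all paths $i_0,\dots,i_r=i$ within $T_a$ that have length $r\leq l$, start at an observed seed, and have a non-zero observed outcome at every step. List the sets $\{i_0,\dots,i_r\}\setminus\{i,j\}$ in the lexicographic order of the paths, and call the list $\hat{\mathcal F}_{ij}$. Let $M_{ij}=N_l(\hat{\mathcal F}_{ij})$, computed with independent auxiliary randomness for each dyad. For a weight function $h$ with $h(0)=0$ and $h(\infty)=1$, define
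\begin{equation}\label{eq:est}
\hat\tau=\hat\mu_1-\hat\mu_0,\qquad
\hat\mu_a=\frac1{np^2}\sum_{i,j\in T_a,\ i\neq j}Y_{ij}\,h(M_{ij}).
\end{equation}
If $i$ is a seed, then $M_{ij}=\infty$ and the dyad receives its Horvitz--Thompson weight.

For $\pi\geq1/2$, we take the classical unbiased weights
\begin{equation}\label{eq:h0}
h(j)=1-(1-1/\pi)^j .
\end{equation}
For $\pi<1/2$ these grow exponentially, and we smooth them in the spirit of \citet{orlitsky2016}. Let $L_j(x)=\sum_{r=0}^j\binom jr(-x)^r/r!$ be the Laguerre polynomial, and put
\[
b=\frac1{2\pi}-1,\qquad c_1=-\frac{2+1/b}{e^b-e^{-1/2}},\qquad c_0=2-c_1e^{-1/2}.
\]
For $t\geq1$, define
\begin{equation}\label{eq:ht}
h_t(j)=\int_0^t f_j(x)\,dx+c_0f_j(t)+c_1f_j(t+1),\qquad f_j(x)=e^{-x}\{1-L_j(x/\pi)\}.
\end{equation}

\subsection{Asymptotic properties}

Write $\|h\|=\sup_{0\leq j\leq\infty}|h(j)|$ and $\epsilon(h)=\sup_{N\geq1}|Eh\{\Bin(N,\pi)\}-1|$. Theorem~\ref{thm:reduction} bounds the error of \eqref{eq:est} on every network in terms of these two numbers.

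\begin{theorem}\label{thm:biasvar}
Under Assumption~\ref{as:prop} and Bernoulli randomization, for $a=0,1$,
\[
|E(\hat\mu_a)-\mu_a|\leq\epsilon(h)\,d_1(a;l)+\{d_1(a;k)-d_1(a;l)\},\qquad
\var(\hat\mu_a)\leq\frac{\|h\|^2d_2(a;l)}{np^2}.
\]
\end{theorem}

The term in braces is the cost of ignoring long routes, and it vanishes for $l=k$.

We next compare \eqref{eq:est} with all other procedures. A \emph{design} is any distribution of $\bm Z$, chosen without knowledge of the functions $S_i$ and $W_{ij}$. For $0<p\leq1/2$, let $\mathcal D_p$ be the set of designs under which, with probability at least $1/2$, the smaller arm has at most $np+n^{1/2}$ units. It contains Bernoulli randomization with treatment probability $p$ or $1-p$, and $\mathcal D_{1/2}$ contains every design. The minimax risk is
\[
R_k(p)=\inf_{\text{design}\in\mathcal D_p}\ \inf_{\tilde\tau}\ \sup_{\mathcal P_k(d_1,d_2)}E(\tilde\tau-\tau)^2,
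\]
where $\tilde\tau$ ranges over all, possibly randomized, functions of the data. The lower bounds use the following condition.

\begin{assumption}\label{as:range}
$\max(m_0,d_1)\leq m\leq\min(1,d_1)\,n/(\log n)^3$, where $m_0$ is a large constant.
\end{assumption}

\begin{theorem}\label{thm:main}
Fix $\pi_0\in(0,1/2)$. There are positive constants $m_0,c,C$, depending only on $\pi_0$, such that under Assumption~\ref{as:range}
\[
c\,r_n^2\leq R_k(p)\leq C\,r_n^2
\]
in each of the following cases:
\begin{enumerate}[(i)]
\item $k\in\{0,1\}$, $p=1/2$ and $r_n^2=d_1^2/m=d_2/n$;
\item $k$ is finite, $p^k\leq\pi_0$ and
\[
r_n^2=\frac{d_1^2\,m^{-\alpha}}{1+\alpha\log m},\qquad \alpha=\frac{p^k}{1-p^k}.
\]
\end{enumerate}
The upper bounds require only $m\geq1$, and Bernoulli randomization attains them. In case (i), use the Horvitz--Thompson estimator for $k=0$, and \eqref{eq:est} with weights \eqref{eq:h0} for $k=1$. In case (ii), use \eqref{eq:est} with $l=k$ and weights \eqref{eq:ht} at $t=\alpha\log(p^{3k}m)$, or the estimator zero if $t<1$.
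\end{theorem}

Theorem~\ref{thm:main} has three consequences. First, a balanced experiment handles one round of re-sharing at no cost in rate. The estimator is unbiased and attains the rate $d_2/n$ that \citet{li2025} obtained without propagation. Balance matters here: with a $2{:}1$ allocation, the exponent of $m$ falls from $1$ to $1/2$.

Second, deeper propagation has a cost that no design avoids. For fixed $k\geq2$,
\[
R_k(1/2)\asymp\frac{d_1^2}{m^{1/(2^k-1)}\log m}.
\]
The exponents for $k=1,2,3,4$ are therefore $1,1/3,1/7,1/15$. The lower bounds already hold for binary outcomes on acyclic networks, with seeds unaffected by treatment and with treatment acting only through the sender.

Third, the constants do not depend on $k$ or $p$, so both may vary with $n$. Along any sequence satisfying Assumption~\ref{as:range} with $1\leq k<\infty$ and $m\to\infty$,
\[
R_k(p)/d_1^2\to0\quad\text{if and only if}\quad p^k\log m\to\infty .
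\]
For $p^k\leq1/4$ this follows from case (ii). Otherwise $k=1$ and $p>1/4$, and we use $R_1(p)\leq R_1(1/4)$. An experiment can thus account for about $\log_2\log m$ rounds of propagation, and no more.

Assumption~\ref{as:range} excludes classes in which $d_1$ and $d_2$ are both constant, but only logarithmic factors are at stake there. Such a class contains $\mathcal P_k(d_1',d_2)$ with $d_1'=\min(d_1,d_2)/(\log n)^3$, to which the theorem applies for large $n$. Hence, for fixed $k\geq1$ and $p$, its minimax risk is $n^{-\alpha}$ up to a power of $\log n$.

\subsection{Propagation of unbounded depth}

When $k=\infty$, suppose that the activity far from the seeds decays geometrically. Fix $d_1>0$ and $\rho,\kappa\in(0,1)$, and put $l_n=\lceil\log_2\log n\rceil$.

\begin{assumption}\label{as:tail}
For $a=0,1$, $d_1(a;\infty)\leq d_1$, $d_2(a;l_n)\leq n^\kappa$, and
\[
d_1(a;\infty)-d_1(a;l)\leq d_1\rho^{\,l+1}\qquad(l=0,1,\dots).
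\]
\end{assumption}

The bound on $d_2$ holds for large $n$ whenever the degrees are at most a power of $\log n$. The tail bound does not require subcritical cascades. For example, it holds in expectation on any network with at most $nd_1$ links per arm, if units are seeds independently with probability at least $1-\rho$. Indeed, if the shortest route to a unit is longer than $l$, then at least $l+1$ units lie within $l$ steps upstream of it, counting itself, and none of them is a seed.

\begin{theorem}\label{thm:deep}
Fix $p\leq1/2$ and let $\gamma=\log\rho/\log p$. Let $R_\infty^*(p)$ be the minimax risk, over designs in $\mathcal D_p$ and all estimators, for the populations satisfying Assumption~\ref{as:prop} with $k=\infty$ and Assumption~\ref{as:tail}. For all large $n$,
\[
c\left(\frac1{\log n}\right)^{2\gamma}\leq R_\infty^*(p)\leq C\left(\frac{\log\log n}{\log n}\right)^{2\gamma},
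\]
where $c,C>0$ do not depend on $n$. The estimator \eqref{eq:est} attains the upper bound.
\end{theorem}

The global effect therefore remains consistently estimable with no bound on the depth. However, geometric decay does not suffice for any polynomial rate.

\section{Variance and confidence interval}\label{sec:ci}

A confidence interval based on \eqref{eq:est} must allow for bias as well as variance. Take $l=k$, and suppose that bounds $d_1,d_2$ are available, for instance from a cap on the number of contacts. For $0<\beta<1$, let
\[
I_\beta=\left\{x\in[-2d_1,2d_1]:\ |x-\hat\tau|\leq2\epsilon(h)d_1+\frac{2\|h\|}{p}\left(\frac{d_2}{n\beta}\right)^{1/2}\right\}.
\]
Use the weights specified in Theorem~\ref{thm:main}, and take $I_\beta=[-2d_1,2d_1]$ when $t<1$.

\begin{theorem}\label{thm:ci}
Under the conditions of Theorem~\ref{thm:main} with $k\geq1$,
\begin{enumerate}[(i)]
\item with Bernoulli randomization, $I_\beta$ has coverage at least $1-\beta$ throughout $\mathcal P_k(d_1,d_2)$ and length at most $C\beta^{-1/2}r_n$;
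\item with any design in $\mathcal D_p$, any interval whose coverage is at least $0.95$ throughout the class has expected length at least $c\,r_n$ at some population in the class.
\end{enumerate}
\end{theorem}

The variance can also be assessed from the data alone. Let $\bar\mu_a(T)=E(\hat\mu_a\mid T_a=T)$, which averages out the auxiliary randomness and has no larger risk. The data determine $\bar\mu_a(T)$ for every $T\subseteq T_a$. By the inequality of \citet{efron1981},
\[
\var\{\bar\mu_a(T_a)\}\leq E\Big[(1-p)\sum_{v\in T_a}\{\bar\mu_a(T_a)-\bar\mu_a(T_a\setminus\{v\})\}^2\Big].
\]
Twice the sum of the bracketed statistic over the two arms is therefore conservative in expectation for the variance of $\bar\mu_1(T_1)-\bar\mu_0(T_0)$. See \citet{park2026} for a general treatment of jackknife bounds under interference.

\section{Discussion}\label{sec:dis}

Dyadic data support estimation of the global average treatment effect well beyond dyadic interference. The worst-case difficulty is governed by $p^k$, the probability that randomization preserves a single route of maximal length.

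The proof of Theorem~\ref{thm:biasvar} uses little about paths. It needs each outcome to be a bounded number times the indicator that some list of sets of size at most $l$ is non-empty. It also needs the members inside $T_a$ to be observed, together with that number whenever there is such a member. The same argument therefore handles several pieces of content, by indexing outcomes by content and dyad. It also handles the fraction of users reached, by summing over units $i\in T_a$ with weight $1/p$.

Our rates are worst-case rates, and smaller classes can be much easier. Suppose, for example, that every support has at most $u$ units. Take $l=k$ and replace $h(M_{ij})$ in \eqref{eq:est} by $1-Q_{\hat{\mathcal F}_{ij}}(1/p)$, regarding $Q$ as a polynomial. Identity \eqref{eq:thin} below makes this estimator unbiased. The new weights are at most $(2/p-1)^u$ in absolute value, so the risk is $O(d_2/n)$ for fixed $u$ and $p$. The slow rates arise from units with a number of routes of order $\log m$.

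Several questions remain open. We have not closed the $\log\log n$ gap in Theorem~\ref{thm:deep}, and the tuning parameter $t$ depends on $m$. Our lower bounds do not cover designs that know the links in advance, or that assign treatments while a cascade unfolds. It would be useful to learn how much such designs can gain.

\appendix
\section*{Supplementary Material}

Unless stated otherwise, $c$ and $C$ are positive constants that depend at most on $\pi_0$ and may change from line to line.

\section{Proof of Theorem~\ref{thm:reduction}}

Both claims are immediate if $\mathcal F$ contains the empty set, so let $\mathcal F=(F_1,\dots,F_J)$ consist of non-empty sets. The marks are almost surely distinct. Define
\[
\xi(\mathcal F)=\min_r\max_{v\in F_r}X_v,
\]
with $\xi=\infty$ for the empty list and $\xi=0$ for a list containing the empty set. The set $\{v:X_v\leq s\}$ contains each element independently with probability $s$, so $Q_{\mathcal F}(s)=\pr\{\xi(\mathcal F)>s\}$.

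For $v\in F_r$, let $\mathcal F^{r,v}$ be the list that step (c) produces if $(F_r,v)$ is selected. It consists of the sets $F_q\setminus F_r$ for which either $q<r$, or $q>r$ and $v\notin F_q$. Given $X_v=u$, the first pass selects $(F_r,v)$ if and only if
\begin{equation}\label{eq:select}
X_{v'}<u\ \text{ for all }v'\in F_r\setminus\{v\},\qquad\text{and}\qquad \xi(\mathcal F^{r,v})>u .
\end{equation}
To see this, note that the first condition says that $v$ carries the largest mark of $F_r$. Every earlier set must then have a mark above $u$, and that mark lies outside $F_r$. A later set needs only a mark of at least $u$. This is automatic if it contains $v$, and otherwise it again requires a mark above $u$ outside $F_r$. This proves \eqref{eq:select}, and shows that step (c) preserves the largest mark of each remaining set. Pairs $(r,v)$ for which $\mathcal F^{r,v}$ contains the empty set are never selected, and we omit them from the sums below.

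Fix $0<w\leq1$. For $0\leq x\leq1$, put
\[
y(x)=(1-w+wx^k)^{1/k},\qquad
\Psi_{\mathcal F}(x)=E\big[w^{N_k(\mathcal F)}1\{\xi(\mathcal F)>x\}\big].
\]
The first condition in \eqref{eq:select} has probability $u^{|F_r|-1}$. The second condition and all later passes involve only marks outside $F_r$. The first increment of the counter has generating function $w\{u/y(u)\}^{k-|F_r|}$. Hence, for $J\geq1$,
\begin{equation}\label{eq:rec}
\Psi_{\mathcal F}(x)=\sum_{r,v}\int_x^1u^{|F_r|-1}\,w\left\{\frac u{y(u)}\right\}^{k-|F_r|}\Psi_{\mathcal F^{r,v}}(u)\,du .
\end{equation}
At $w=1$ this reads
\begin{equation}\label{eq:recQ}
Q_{\mathcal F}(x)=\sum_{r,v}\int_x^1u^{|F_r|-1}Q_{\mathcal F^{r,v}}(u)\,du .
\end{equation}

We prove by induction on $J$ that $\Psi_{\mathcal F}(x)=Q_{\mathcal F}\{y(x)\}$. Both sides equal one for $J=0$. For $J\geq1$, each list $\mathcal F^{r,v}$ is shorter than $\mathcal F$ and its sets have at most $k$ elements. Insert the induction hypothesis in \eqref{eq:rec}, and use $y'(u)=wu^{k-1}y(u)^{1-k}$. This gives
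\[
\Psi_{\mathcal F}(x)=\sum_{r,v}\int_x^1y(u)^{|F_r|-1}Q_{\mathcal F^{r,v}}\{y(u)\}\,y'(u)\,du
=Q_{\mathcal F}\{y(x)\},
\]
by a change of variables, $y(1)=1$ and \eqref{eq:recQ}. Taking $x=0$ and $w=1-s^k$ proves (i).

For (ii), intersect $T$ with an independent random set of density $s$. The result is a random set of density $ps$, so
\begin{equation}\label{eq:thin}
E\{Q_{\mathcal F[T]}(s)\}=Q_{\mathcal F}(ps).
\end{equation}
Applying (i) on both sides with $w=1-s^k$ yields
\[
E\{w^{N_k(\mathcal F[T])}\}=E\{(1-p^k+p^kw)^{N_k(\mathcal F)}\}\qquad(0<w<1).
\]
The right side is the generating function of $\Bin\{N_k(\mathcal F),p^k\}$. \qed

\section{Proof of Theorem~\ref{thm:biasvar}}

Fix $a$. Let $\mathcal F_{ij}$ list the sets $\{i_0,\dots,i_r\}\setminus\{i,j\}$ over all routes to $i$ under $\bm a$ of length $r\leq l$, in lexicographic order. Each set has at most $l$ elements.

Suppose that $i,j\in T_a$. A route under $\bm a$ of length at most $l$ that lies inside $T_a$ is also a route under $\bm Z$, as are its initial segments. Since $l\leq k$, every step of it has a non-zero observed outcome. Conversely, a non-zero outcome between two units of $T_a$ implies that the corresponding $W(a,a)$ is non-zero. Therefore $\hat{\mathcal F}_{ij}=\mathcal F_{ij}[T_a]$. If this list is non-empty, then $Y_{ij}=W_{ij}(a,a)$. If it is empty, then $h(M_{ij})=0$. It follows that
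\[
\hat\mu_a=\frac1n\sum_{(i,j)\ l\text{-active}}H_{ij},\qquad
H_{ij}=\frac{1\{i,j\in T_a\}}{p^2}\,W_{ij}(a,a)\,h\{N_l(\mathcal F_{ij}[T_a])\}.
\]

The list $\mathcal F_{ij}[T_a]$ is independent of the event $\{i,j\in T_a\}$, and $N_l(\mathcal F_{ij})\geq1$ for an $l$-active dyad. Theorem~\ref{thm:reduction}(ii) gives $|E(H_{ij})-W_{ij}(a,a)|\leq\epsilon(h)$. Dyads that are $k$-active but not $l$-active contribute at most $d_1(a;k)-d_1(a;l)$ to $\mu_a$ in absolute value. This proves the bias bound.

Terms with disjoint supports are independent, and $E(H_{ij}^2)\leq\|h\|^2/p^2$. The variance bound follows from the Cauchy--Schwarz inequality. \qed

\section{Two lemmas on binomial thinning}

This section does not involve networks. The exponents in both lemmas are those of \citet{psw2017} and \citet{pw2019}, and Lemma~\ref{lem:priors} follows their method of building least favourable distributions from analytic functions. We give direct proofs because we need to track the powers of $t$ and $\pi$ and a second moment.

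\begin{lemma}\label{lem:weights}
For $\pi\leq\pi_0$ and $t\geq1$, we have $h_t(0)=0$,
\[
\epsilon(h_t)\leq Ct^{-1/2}e^{-t/2},\qquad \|h_t\|\leq C(\pi t)^{-1/2}e^{bt}.
\]
\end{lemma}

\begin{proof}
Let $\phi(x)=\phi_N(x)=e^{-x/2}L_N(x)$ and $\nu=4N+2$. We use three classical facts \citep[Sections 5.1 and 7.21]{szego1975}: $|\phi|\leq1$ on $[0,\infty)$, $\int_0^\infty\phi^2=1$, and $(x\phi')'=(x-\nu)\phi/4$.

\emph{An increment bound.} We claim that, for every $N$,
\begin{equation}\label{eq:incr}
|\phi_N(y)-\phi_N(x)|\leq3(1+y-x)\,x^{-1/2}\qquad(0<x\leq y).
\end{equation}
Following Sonin's method, put $A(x)=(x\phi')^2+x(\nu-x)\phi^2/4$. Then $A(0)=0$ and $A'=(\nu-2x)\phi^2/4$, so $A\leq\nu/4$. For $x\leq\nu/2$ this gives $\phi(x)^2\leq2/x$. For $\nu/2\leq x\leq\nu$ it gives $(x\phi')^2\leq x/2$.

For $x\geq\nu$, we have $(x\phi\phi')'=x\phi'^2+(x-\nu)\phi^2/4\geq0$. Since $x\phi\phi'\to0$ at infinity, $\phi^2$ is non-increasing on $[\nu,\infty)$. Hence $(x-\nu)\phi(x)^2\leq\int_\nu^x\phi^2\leq1$, and again $(x\phi')^2\leq\nu/4+x/4\leq x/2$. Thus $|\phi(x)|\leq(2/x)^{1/2}$ below $\nu/2$, and $|\phi'(x)|\leq(2x)^{-1/2}$ above it. Splitting $[x,y]$ at $\nu/2$ proves \eqref{eq:incr}.

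\emph{Bias.} The constants in \eqref{eq:ht} satisfy
\begin{equation}\label{eq:c}
c_0+c_1e^{-1/2}=2,\qquad c_0+c_1e^b=-1/b,\qquad |c_0|+|c_1|e^b\leq C,
\end{equation}
because $b\geq1/(2\pi_0)-1>0$. If $M\sim\Bin(N,\pi)$, then $E\binom Mr=\binom Nr\pi^r$, so $E\{L_M(x/\pi)\}=L_N(x)$. Also $\int_0^\infty e^{-x}L_N(x)\,dx=0$ for $N\geq1$. Consequently, for $N\geq1$,
\begin{align*}
E\{h_t(M)\}-1={}&(c_0+c_1e^{-1}-1)e^{-t}\\
&+\int_t^\infty e^{-x/2}\phi_N(x)\,dx-e^{-t/2}\{c_0\phi_N(t)+c_1e^{-1/2}\phi_N(t+1)\}.
\end{align*}
By \eqref{eq:c}, the second line is unchanged if $\phi_N$ is replaced by $\phi_N-\phi_N(t)$. By \eqref{eq:incr}, its absolute value is then at most $Ct^{-1/2}e^{-t/2}$. The first line obeys the same bound.

\emph{Size.} The terms of \eqref{eq:ht} that do not involve $L_j$ are bounded by $C$. Put $g(x)=\phi_j(x/\pi)-\phi_j(t/\pi)$. Since $e^{-x}L_j(x/\pi)=e^{bx}\phi_j(x/\pi)$, \eqref{eq:c} shows that the other terms sum, up to sign, to
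\[
-\frac{\phi_j(t/\pi)}b+\int_0^te^{bx}g(x)\,dx+c_1e^{b(t+1)}g(t+1).
\]
On $[0,t+1]$ we have $|g(x)|\leq5(1+|t-x|)(\pi t)^{-1/2}$. For $x\geq t/2$ this follows from \eqref{eq:incr}, and for $x<t/2$ from $|g|\leq2$. Hence $|h_t(j)|\leq C+C(\pi t)^{-1/2}e^{bt}$. The first term is absorbed by the second, because $b$ is bounded away from zero.
\end{proof}

For a distribution $P$ on the non-negative integers, let $P^\pi$ be the law of $\Bin(N,\pi)$ when $N\sim P$.

\begin{lemma}\label{lem:priors}
There are absolute constants $c_2,C>0$ such that, for every $t\geq1$, there are distributions $P_0,P_1$ with the following properties:
\begin{enumerate}[(i)]
\item both have second moment at most $Ct^2$;
\item $\sum_j\{P_0(j)-P_1(j)\}w^j>0$ for $0\leq w<1$, and $P_0(0)-P_1(0)=c_2t^{-1/2}e^{-t/2}$;
\item $\chi^2(P_0^\pi\,\|\,P_1^\pi)\leq Ce^{-t(1-\pi)/\pi}$ for every $0<\pi\leq1$.
\end{enumerate}
\end{lemma}

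\begin{proof}
On the open unit disc, define
\[
\Gamma_t(w)=(1-w)^6\exp\left(\frac t2-\frac t{1-w}\right)=\sum_{j\geq0}g_t(j)w^j .
\]
The exponential has modulus at most one. The third derivative of $\Gamma_t$ is that exponential times a fixed linear combination of $t^s(1-w)^{3-s}$, $0\leq s\leq3$. Thus $|\Gamma_t|\leq C$ and $|\Gamma_t'''|\leq Ct^3$. Parseval's identity, followed by the Cauchy--Schwarz inequality, gives
\begin{equation}\label{eq:coef}
\sum_j(1+j/t)^6g_t(j)^2\leq C,\qquad \sum_j(1+j/t)^2|g_t(j)|\leq Ct^{1/2}.
\end{equation}
Letting $w\uparrow1$ shows that $\sum_jg_t(j)=0$.

Choose $c_2$ so that $\psi=c_2t^{-1/2}g_t$ satisfies $\sum_j|\psi(j)|\leq1$ for all $t\geq1$. Its positive and negative parts $\psi_\pm$ have a common mass $\delta\leq1/2$. Let $P_*$ be the Poisson distribution with random mean $t\Theta$, where $\Theta$ has density $3(1+\theta)^{-4}$ on $(0,\infty)$. Put
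\[
P_0=\psi_++(1-\delta)P_*,\qquad P_1=\psi_-+(1-\delta)P_* .
\]
Property (i) follows from \eqref{eq:coef} and $E(\Theta^2)<\infty$. Property (ii) holds because $P_0-P_1=\psi$.

Thinning substitutes $1-\pi+\pi w$ for $w$ in a generating function, and
\[
\Gamma_t(1-\pi+\pi w)=\pi^6e^{-t(1-\pi)/(2\pi)}\,\Gamma_{t/\pi}(w).
\]
Hence $P_0^\pi(j)-P_1^\pi(j)=c_2t^{-1/2}\pi^6e^{-t(1-\pi)/(2\pi)}g_{t/\pi}(j)$. Jensen's inequality for the gamma density gives
\[
P_*^\pi(j)=\frac3{\pi t}\int_0^\infty\frac{x^je^{-x}}{j!}\Big(1+\frac x{\pi t}\Big)^{-4}dx
\geq\frac3{\pi t}\Big(1+\frac{j+1}{\pi t}\Big)^{-4}
\geq\frac{3\pi^7}{16t}\Big(1+\frac{j\pi}t\Big)^{-4}.
\]
Since $P_1^\pi\geq P_*^\pi/2$,
\[
\chi^2(P_0^\pi\,\|\,P_1^\pi)\leq C\pi^5e^{-t(1-\pi)/\pi}\sum_j(1+j\pi/t)^4g_{t/\pi}(j)^2 .
\]
The sum is bounded by \eqref{eq:coef} applied at $t/\pi$. This proves (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

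\subsection{Upper bounds}

In case (i) with $k=1$, the weights \eqref{eq:h0} have $\epsilon(h)=0$ and $\|h\|=2$, so Theorem~\ref{thm:biasvar} gives the bound. For $k=0$, the Horvitz--Thompson estimator is unbiased, and the variance argument of Theorem~\ref{thm:biasvar} applies with every weight equal to one.

In case (ii), put $\pi=p^k$, so that $t=\alpha\log(\pi^3m)$. We have
\begin{equation}\label{eq:t}
0\leq\alpha\log m-t=3\alpha\log(1/\pi)\leq6\pi\log(1/\pi)<3 .
\end{equation}
If $t<1$, then $r_n^2\geq cd_1^2$, while the estimator zero has risk at most $4d_1^2$. Suppose that $t\geq1$. Theorem~\ref{thm:biasvar}, Lemma~\ref{lem:weights} and $p\geq\pi$ give
\begin{equation}\label{eq:mse}
E(\hat\tau-\tau)^2\leq\frac{Cd_1^2}t\left(e^{-t}+\frac{e^{2bt}}{\pi^3m}\right)=\frac{2Cd_1^2e^{-t}}t,
\end{equation}
where the equality uses $1+2b=1/\alpha$. By \eqref{eq:t}, this is at most a constant times $r_n^2$.

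\subsection{Lower bounds}

The lower bounds follow from a bound in probability.

\begin{proposition}\label{prop:lower}
Under the conditions of Theorem~\ref{thm:main}, for every design in $\mathcal D_p$ and every estimator $\tilde\tau$, some population in $\mathcal P_k(d_1,d_2)$ satisfies $\pr(|\tilde\tau-\tau|\geq c\,r_n)\geq1/10$. The population can be chosen so that, under every assignment, all routes to units with an outgoing link have length at most $k$.
\end{proposition}

\begin{proof}
Let $\eta>0$ be a small constant, fixed below. We choose $m_0$ afterwards, so $m$ and $n$ may be taken as large as needed. Put
\[
G=\lceil m\rceil,\qquad B=\lfloor\eta nd_1/m\rfloor .
\]
Assumption~\ref{as:range} and the identity $nd_2=n^2d_1^2/m$ give
\begin{equation}\label{eq:GB}
G\leq n/4,\quad \tfrac\eta2(\log n)^3\leq B\leq\eta n,\quad
\tfrac\eta2nd_1\leq GB\leq2\eta nd_1,\quad GB^2\leq2\eta^2nd_2 .
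\end{equation}
Both constructions use $G$ units called \emph{hubs} and $\lfloor n/2\rfloor$ units called \emph{recipients}. Recipients have no outgoing links. Each hub links to $B$ distinct recipients, allocated cyclically, so a recipient has at most $1+3GB/n$ incoming links. The number of ordered pairs of distinct links with a common recipient is therefore at most
\begin{equation}\label{eq:recip}
3G^2B^2/n\leq GB^2 .
\end{equation}
All functions $S_i$ and $W_{ij}$ not specified below are zero.

\medskip\noindent\emph{Case (i).}
Make every hub a seed. On each link out of hub $g$, let $W_{gj}(z_g,z_j)=\zeta_g(z_g)$, where the $2G$ variables $\zeta_g(0),\zeta_g(1)$ are independent fair bits. By \eqref{eq:GB} and \eqref{eq:recip}, every such population belongs to the class when $\eta$ is small.

Under any assignment, one bit of each hub is unobserved. Given the data, $n\tau/B$ is thus a known shift of a $\Bin(G,1/2)$ variable, whose atoms are at most $G^{-1/2}$. An interval of length $G^{1/2}/2$ has posterior probability at most $3/4$ when $G\geq16$. So with probability at least $1/4$ the error is at least $BG^{1/2}/(4n)\geq cd_1m^{-1/2}$. This proves case (i).

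\medskip\noindent\emph{Case (ii), step 1: construction.}
Let $n_a$ be the size of arm $a$. By the definition of $\mathcal D_p$, there is an arm $a$ with
\begin{equation}\label{eq:arm}
\pr(n_a\leq np+n^{1/2})\geq1/4 .
\end{equation}
With $l_n=\lceil\log_2\log n\rceil$ and a large absolute constant $C_0$, put
\[
l=\min(k,l_n),\qquad K=\left\lfloor\frac{\eta n\min(1,d_1)}l\right\rfloor,\qquad
\pi_+=p^k+\frac2{\log n},\qquad t=1+\frac{\pi_+}{1-\pi_+}\log(C_0G).
\]
We have $\pi_+/(1-\pi_+)\leq\alpha+C/\log n$ and $m\leq n$. Assumption~\ref{as:range} also gives $K\geq\eta m(\log n)^3/(2l)$. For large $n$, therefore,
\begin{equation}\label{eq:sizes}
t\leq\alpha\log m+C,\qquad lt\leq B,\qquad Gt^2\leq K,\qquad ln^{-1/2}+10K^{-1/2}\leq1/\log n .
\end{equation}

In addition to the hubs and recipients, form $K$ disjoint directed \emph{chains} of $l$ units each. Assign all roles to units by a uniformly random permutation. The first unit of each chain is always a seed. Take $P_0,P_1$ from Lemma~\ref{lem:priors} at this value of $t$. Under prior $s\in\{0,1\}$, each hub $g$ independently draws $N_g\sim P_s$, and then draws $N_g$ chains uniformly with replacement. The last unit of each drawn chain links to $g$. On every link, set $W_{ij}(z_i,z_j)=1\{z_i=a\}$.

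Every route to a unit with an outgoing link has length at most $l\leq k$. Moreover $\mu_{1-a}=0$ and
\[
n\mu_a=K(l-1)+\sum_{g=1}^G\Xi_g,\qquad
\Xi_g=B\,1\{N_g>0\}+\#\{\text{distinct chains drawn by }g\}.
\]

\medskip\noindent\emph{Step 2: membership of the class.}
There are no active dyads in arm $1-a$. Under either prior, the expected number in arm $a$ is at most $Kl+G(B+Ct)\leq C\eta nd_1$.

Group these dyads into blocks. A chain block contains the $l-1$ links inside a chain. A hub block contains the links incident to a hub, of which there are at most $B+N_g$. By Lemma~\ref{lem:priors}(i) and $t\leq B$,
\[
E(B+N_g)^2\leq CB^2,\qquad E\{N_g(B+N_g)\}\leq CtB .
\]
A pair of dyads with intersecting supports is of one of the following kinds. We bound the expected number of each, using \eqref{eq:sizes}.
\begin{itemize}
\item Both lie in one chain block: at most $Kl^2\leq\eta nd_1l\leq\eta nd_2$, because $d_2/d_1=nd_1/m\geq(\log n)^3$.
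\item Both lie in one hub block: at most $CGB^2$.
\item One lies in a hub block and the other in a chain drawn by that hub: at most $CGltB\leq CGB^2$.
\item They lie in the blocks of two hubs that drew a common chain. Given $N_g$ and $N_{g'}$, this has probability at most $N_gN_{g'}/K$. The expected number is at most $CG^2t^2B^2/K\leq CGB^2$.
\item They are distinct and share a recipient: at most $GB^2$, by \eqref{eq:recip}.
\end{itemize}
By \eqref{eq:GB}, the total is at most $C\eta nd_2$, with $C$ independent of $\eta$. Fix $\eta$ small enough that, by Markov's inequality, each prior gives probability at least $0.99$ to $\mathcal P_k(d_1,d_2)$.

\medskip\noindent\emph{Step 3: the data do not distinguish the priors.}
Fix an assignment $\bm z$ with $n_a\leq np+n^{1/2}$. Call a chain \emph{complete} if all its units are in arm $a$, and let $\pi'$ be the fraction of complete chains. Over the random permutation,
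\[
E(\pi')\leq(p+n^{-1/2})^l\leq p^l+ln^{-1/2}\leq p^k+1/\log n+ln^{-1/2}.
\]
The completeness indicators of disjoint chains have non-positive covariance, so $\var(\pi')\leq1/K$. Chebyshev's inequality and \eqref{eq:sizes} give $\pr(\pi'>\pi_+)\leq0.01$.

Reveal the permutation to the estimator. For each hub, reveal also the subsequence of its draws that are complete chains. This information determines the data, because an incomplete chain sends nothing to any hub. Given the permutation, the lengths of the subsequences are independent with law $P_s^{\pi'}$. Given the lengths, the entries are independent and uniform over the complete chains under both priors.

If $\pi'=0$, the two conditional laws coincide. If $0<\pi'\leq\pi_+$, then Lemma~\ref{lem:priors}(iii) and the choice of $t$ give $\chi^2(P_0^{\pi'}\|P_1^{\pi'})\leq C/(C_0G)$. The chi-squared divergence between the $G$-fold products is at most $e^{C/C_0}-1$. Choose $C_0$ so that their total variation distance is at most $0.01$. The two laws of the data under $\bm z$ are then within total variation distance $0.02$.

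\medskip\noindent\emph{Step 4: the estimands are separated.}
Under prior $s$, the $\Xi_g$ are independent and identically distributed, with variance at most $CB^2$ and mean
\[
B\{1-P_s(0)\}+K\Big\{1-\sum_jP_s(j)(1-1/K)^j\Big\}.
\]
By Lemma~\ref{lem:priors}(ii), the two prior means of $\tau$ differ by at least $4D$, where
\[
D=\frac{c_2GB}{4n}\,t^{-1/2}e^{-t/2}\geq c\,r_n .
\]
The last inequality uses \eqref{eq:GB} and \eqref{eq:sizes}. The prior variance of $\tau$ is at most $CGB^2/n^2$. Its ratio to $D^2$ is at most $Cte^t/G\leq Cm^{\alpha-1}(1+\log m)$. Since $\alpha\leq\pi_0/(1-\pi_0)<1$, this ratio is below $0.01$ for large $m_0$. Hence, under each prior, $\tau$ is within $D$ of its mean with probability at least $0.99$.

\medskip\noindent\emph{Step 5: conclusion.}
Consider the test that selects the prior whose mean is nearer to $\tilde\tau$. For each $\bm z$ as in step 3, its average error probability is at least $0.49$. When it errs and $\tau$ is within $D$ of its prior mean, $|\tilde\tau-\tau|\geq D$. Under the equal mixture of the priors, it follows that
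\[
\pr\{|\tilde\tau-\tau|\geq D\text{ and the population lies in }\mathcal P_k(d_1,d_2)\mid\bm Z=\bm z\}\geq0.47 .
\]
The assignment is independent of the population, so by \eqref{eq:arm} the unconditional probability is at least $0.47/4>1/10$. Some population in the class therefore has the stated property.
\end{proof}

\section{Proofs of Theorems~\ref{thm:deep} and \ref{thm:ci}}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
Here constants may depend on $p,\rho,\kappa$ and $d_1$, and $n$ is large. Take $\pi_0=1/4$.

For the upper bound, put $A=4\gamma/(1-\kappa)$. Let $l$ be the largest integer with $p^l\geq A\log\log n/\log n$. Then $2\leq l\leq l_n$, so $d_2(a;l)\leq n^\kappa$. Put
\[
m=d_1^2n^{1-\kappa},\qquad \pi=p^l,\qquad \alpha=\pi/(1-\pi),\qquad t=\alpha\log(\pi^3m).
\]
Since $\log m\geq(1-\kappa)(\log n)/2$, inequality \eqref{eq:t} gives $t\geq2\gamma\log\log n-3\geq1$. Use \eqref{eq:est} at depth $l$ with weights $h_t$. As in \eqref{eq:mse}, but keeping the truncation term of Theorem~\ref{thm:biasvar},
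\[
E(\hat\tau-\tau)^2\leq C\{e^{-t}+\rho^{2(l+1)}\}.
\]
The first term is at most $C(\log n)^{-2\gamma}$. For the second, $\rho^{\,l+1}=(p^{l+1})^\gamma\leq(A\log\log n/\log n)^\gamma$.

For the lower bound, let $k=\lceil\log\log n/\log(1/p)\rceil$, so that $k\leq l_n$ and $p/\log n\leq p^k\leq1/\log n$. Apply Proposition~\ref{prop:lower} to $\mathcal P_k(d_1\rho^k,n^\kappa)$. Its effective sample size $m'=d_1^2\rho^{2k}n^{1-\kappa}$ satisfies Assumption~\ref{as:range}, and $p^k(1-p^k)^{-1}\log m'\leq2$. Its rate therefore satisfies $r_n\geq c\rho^k\geq c(\log n)^{-\gamma}$.

In the population supplied by the proposition, no route to a sender is longer than $k$. Its outcomes under orders $k$ and $\infty$ coincide, and $d_1(a;l)$ and $d_2(a;l)$ are constant for $l\geq k$. The tail $d_1(a;\infty)-d_1(a;l)$ is zero for $l\geq k$, and is at most $d_1\rho^k\leq d_1\rho^{\,l+1}$ for $l<k$. The population thus satisfies Assumption~\ref{as:tail}, which proves the lower bound.
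\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
By Theorem~\ref{thm:biasvar}, $\hat\tau$ has absolute bias at most $2\epsilon(h)d_1$ and standard deviation at most $2\|h\|p^{-1}(d_2/n)^{1/2}$. Chebyshev's inequality gives the coverage. The length bound is the calculation in the upper bound of Theorem~\ref{thm:main}.

For (ii), intersect the given interval with $[-2d_1,2d_1]$ and apply Proposition~\ref{prop:lower} to its midpoint, taken to be zero if the intersection is empty. At the resulting population, with probability at least $0.1-0.05$, the interval covers $\tau$ while its midpoint is at distance at least $c\,r_n$ from $\tau$. On that event its length is at least $2c\,r_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Aronow and Samii(2017)]{aronow2017}
Aronow, P. M. and Samii, C. (2017). Estimating average causal effects under general interference, with application to a social network experiment. \emph{Annals of Applied Statistics} 11, 1912--1947.

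\bibitem[Basse and Airoldi(2018)]{basse2018}
Basse, G. W. and Airoldi, E. M. (2018). Limitations of design-based causal inference and A/B testing under arbitrary and network interference. \emph{Sociological Methodology} 48, 136--151.

\bibitem[Cai et~al.(2021)]{cai2021}
Cai, X., Loh, W. W. and Crawford, F. W. (2021). Identification of causal intervention effects under contagion. \emph{Journal of Causal Inference} 9, 9--38.

\bibitem[Cheng et~al.(2026)]{cheng2026}
Cheng, W., Li, Y., Wang, Y. and Si, N. (2026). Causal estimation of share-induced engagement with flywheel effects. arXiv:2607.10820.

\bibitem[Cortez-Rodriguez et~al.(2023)]{cortez2023}
Cortez-Rodriguez, M., Eichhorn, M. and Yu, C. L. (2023). Exploiting neighborhood interference with low-order interactions under unit randomized design. \emph{Journal of Causal Inference} 11, 20220051.

\bibitem[De et~al.(2020)]{de2020}
De, A., O'Donnell, R. and Servedio, R. A. (2020). Sharp bounds for population recovery. \emph{Theory of Computing} 16(6), 1--20.

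\bibitem[Efron and Stein(1981)]{efron1981}
Efron, B. and Stein, C. (1981). The jackknife estimate of variance. \emph{Annals of Statistics} 9, 586--596.

\bibitem[Eriksson(2026)]{eriksson2026}
Eriksson, E. (2026). The unseen species problem revisited. arXiv:2602.08769.

\bibitem[Fatemi et~al.(2024)]{fatemi2024}
Fatemi, Z., Pouget-Abadie, J. and Zheleva, E. (2024). Cascade-based randomization for inferring causal effects under diffusion interference. \emph{Proceedings of the International AAAI Conference on Web and Social Media} 18.

\bibitem[Good and Toulmin(1956)]{good1956}
Good, I. J. and Toulmin, G. H. (1956). The number of new species, and the increase in population coverage, when a sample is increased. \emph{Biometrika} 43, 45--63.

\bibitem[Goodman(1949)]{goodman1949}
Goodman, L. A. (1949). On the estimation of the number of classes in a population. \emph{Annals of Mathematical Statistics} 20, 572--579.

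\bibitem[Hudgens and Halloran(2008)]{hudgens2008}
Hudgens, M. G. and Halloran, M. E. (2008). Toward causal inference with interference. \emph{Journal of the American Statistical Association} 103, 832--842.

\bibitem[Kandiros et~al.(2026)]{kandiros2026}
Kandiros, V., Harshaw, C. and S\"avje, F. (2026). A design-based minimax theory for network experiments. arXiv:2608.04909.

\bibitem[Karp et~al.(1989)]{karp1989}
Karp, R. M., Luby, M. and Madras, N. (1989). Monte-Carlo approximation algorithms for enumeration problems. \emph{Journal of Algorithms} 10, 429--448.

\bibitem[Karwa and Airoldi(2026)]{karwa2026}
Karwa, V. and Airoldi, E. M. (2026). Minimax designs and estimators for causal inference under network interference. arXiv:2611.08560.

\bibitem[Kempe et~al.(2003)]{kempe2003}
Kempe, D., Kleinberg, J. and Tardos, \'E. (2003). Maximizing the spread of influence through a social network. \emph{Proceedings of the Ninth ACM SIGKDD Conference}, 137--146.

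\bibitem[Klusowski and Wu(2020)]{klusowski2020}
Klusowski, J. M. and Wu, Y. (2020). Estimating the number of connected components in a graph via subgraph sampling. \emph{Bernoulli} 26, 1635--1664.

\bibitem[Li et~al.(2025)]{li2025}
Li, Y., Deng, L., Wang, Y. and Miao, W. (2025). Causal inference with dyadic data in randomized experiments. arXiv:2505.20780.

\bibitem[Orlitsky et~al.(2016)]{orlitsky2016}
Orlitsky, A., Suresh, A. T. and Wu, Y. (2016). Optimal prediction of the number of unseen species. \emph{Proceedings of the National Academy of Sciences} 113, 13283--13288.

\bibitem[Park and Wager(2026)]{park2026}
Park, B. and Wager, S. (2026). Neyman jackknife: design-based variance estimation for causal inference under interference. arXiv:2604.24017.

\bibitem[Polyanskiy et~al.(2017)]{psw2017}
Polyanskiy, Y., Suresh, A. T. and Wu, Y. (2017). Sample complexity of population recovery. \emph{Proceedings of the Conference on Learning Theory}. arXiv:1702.05574.

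\bibitem[Polyanskiy and Wu(2019)]{pw2019}
Polyanskiy, Y. and Wu, Y. (2019). Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.

\bibitem[S\"avje et~al.(2021)]{savje2021}
S\"avje, F., Aronow, P. M. and Hudgens, M. G. (2021). Average treatment effects in the presence of unknown interference. \emph{Annals of Statistics} 49, 673--701.

\bibitem[Szeg\H{o}(1975)]{szego1975}
Szeg\H{o}, G. (1975). \emph{Orthogonal Polynomials}, 4th edn. American Mathematical Society.

\bibitem[Yu et~al.(2022)]{yu2022}
Yu, C. L., Airoldi, E. M., Borgs, C. and Chayes, J. T. (2022). Estimating the total treatment effect in randomized experiments with unknown network structure. \emph{Proceedings of the National Academy of Sciences} 119, e2208975119.

\bibitem[Yu et~al.(2026)]{yu2026}
Yu, H., Li, Y., Deng, L., Wang, Y., Lu, X. and Liu, H. (2026). Design-based edge-level causal inference with machine learning assisted covariate adjustment. arXiv:2606.00965.

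\end{thebibliography}

\end{document}
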